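# Irreducible representations and $R$-matrices of the universal central extension of $U_q\mathrm{sl}(2|2)^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite dimensional irreducible representations of the quantum superalgebra attached to the universal central extension of $\mathrm{sl}(2|2)^{(1)}$, for $q$ not a root of unity and for arbitrary central characters. They are labelled by a $2\times2$ polynomial matrix and a scalar polynomial dividing it. We construct an $R$-matrix for any two of them in general position. These $R$-matrices satisfy a Yang–Baxter equation in which the polynomial matrices are refactorized at each crossing. Yamane's $R$-matrix and that of the deformed Hubbard chain are special cases.

## I. INTRODUCTION

For an ordinary quantum affine algebra, solutions of the Yang–Baxter equation (YBE) come from a complete theory. The finite dimensional irreducible representations are labelled by Drinfeld polynomials.$^{1,2}$ A tensor product of two of them is generically irreducible, and the intertwiner exchanging the factors is an $R$-matrix.$^{3}$ We establish the corresponding theory for the universal central extension of $\mathrm{sl}(2|2)^{(1)}$.

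Among the basic classical Lie superalgebras, only $A(1,1)$ has a three dimensional central extension. Its loop algebra acquires three infinite families of central elements.$^{4}$ Yamane$^{5}$ introduced a quantum superalgebra for this extension. On the (anti-)symmetric tensors he found $R$-matrices with a parameter $x$, which is shifted in the YBE. Beisert$^{6}$ later found the same extension behind the AdS/CFT $S$-matrix and Shastry's $R$-matrix$^{7}$ for the Hubbard model. The $q$-deformed Hubbard chain was developed in Refs. 8–10.

These works treat particular representations, with the central elements confined to a particular locus. In the Yangian case an $R$-matrix can fail to exist for other representations.$^{11}$ The irreducible representations of the finite dimensional Lie superalgebra are classified in Ref. 12. Current presentations for $D(2,1;x)^{(1)}$ and for the Yangian are given in Refs. 13 and 14. Classifications of Drinfeld type are known for $\mathrm{sl}(m|n)$;$^{15}$ see Ref. 16 for open problems in the super case. We know of no earlier classification for the centrally extended quantum affine algebra, and of no $R$-matrices for general values of its center.

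Let $L(z)$ be a $2\times2$ polynomial matrix and $P(z)$ a polynomial with $P(0)=1$. We call $(L,P)$ a *datum* if there is a polynomial $T$, with $T(0)=1$ and of degree $n$, such that
$$
\deg L\le n,\qquad \det L(z)=q^{-n}T(z)T(q^2z),\qquad P(z)\text{ divides }T(z),\ T(q^2z)\text{ and }L(z).\tag{1}
$$
The polynomial $T$ is determined by $L$. Theorem 2 says that the irreducible modules $V(L,P)$ correspond bijectively to the data.

Theorem 3 says that for two modules in general position, a refactorization
$$
LM=\tilde M\tilde L,\qquad \det\tilde L=\det L,\qquad \det\tilde M=\det M\tag{2}
$$
gives an isomorphism
$$
\check R(L,M):V(L,P)\otimes V(M,Q)\longrightarrow V(\tilde M,Q)\otimes V(\tilde L,P).\tag{3}
$$
These maps satisfy the twisted YBE
$$
(\check R(\tilde L_2,\tilde L_3)\otimes I)(I\otimes\check R(\tilde L_1,L_3))(\check R(L_1,L_2)\otimes I)
=(I\otimes\check R(\hat L_1,\hat L_2))(\check R(L_1,\hat L_3)\otimes I)(I\otimes\check R(L_2,L_3)).\tag{4}
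$$
The marked matrices are those produced by the preceding refactorizations on each side. An untwisted $R$-matrix exists exactly when $L$ and $M$ commute.

Equations of the form (4) are the holonomy equations that Kashaev and Reshetikhin$^{17}$ found at roots of unity. In that setting Beck and Kac$^{18}$ described central characters by rational loops. The set-theoretical solution (2) is studied in Ref. 19. A change of central charges under scattering appears in Ref. 6. Our main new tool is a Cartan current which is a $2\times2$ matrix.

Section II introduces the algebra and its currents, and Section III treats highest weights. Section IV gives the classification and Section V the $R$-matrices. The Appendix makes the four dimensional case explicit and compares it with earlier work.

## II. THE ALGEBRA AND ITS CURRENTS

Let $q\in\mathbb C^\times$ be not a root of unity. Put $t=q-q^{-1}$ and $[n]=(q^n-q^{-n})/t$. Brackets and tensor products are $\mathbb Z_2$-graded.

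The superalgebra $U$ has even generators $K^{\pm1},K'^{\pm1},E,F,E',F',A^{ab},B^{ab}$ and odd generators $\xi^a,\eta^a$, where $a,b\in\{1,2\}$. We regard $\xi$ as a column, $\eta$ as a row, and $A,B$ as matrices. The relations are as follows.

* The elements $K,K',A^{ab},B^{ab}$ commute, $\det A=(KK')^{-1}$ and $\det B=KK'$.
* The entries of $A$ and $B$ commute with $\xi^c$ and $\eta^c$.
* The following hold, and also hold with $(E,E',\xi,q)$ replaced by $(F,F',\eta,q^{-1})$:
$$
\begin{gathered}
KE=q^2EK,\quad K'E=EK',\quad AE=q^{-1}EA,\quad BE=qEB,\\
KE'=E'K,\quad K'E'=q^{-2}E'K',\quad AE'=qE'A,\quad BE'=q^{-1}E'B,\\
K\xi=q^{-1}\xi K,\quad K'\xi=q\xi K'.
\end{gathered}
$$
* $t[E,F]=K-K^{-1}$, $\ t[E',F']=K'-K'^{-1}$ and $t[\xi^a,\eta^b]=(A-B)^{ab}$. All other brackets of one of $E,E',\xi^a$ with one of $F,F',\eta^b$ vanish.
* $[\xi^a,\xi^b]=[\eta^a,\eta^b]=0$.

We impose no other Serre relations. In matrix notation the comultiplication is
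$$
\begin{gathered}
\Delta E=E\otimes1+K\otimes E,\quad \Delta F=F\otimes K^{-1}+1\otimes F,\quad\Delta K=K\otimes K,\\
\Delta\xi=\xi\otimes1+A\otimes\xi,\quad\Delta\eta=\eta\otimes B+1\otimes\eta,\quad\Delta A=A\otimes A,\quad\Delta B=B\otimes B,
\end{gathered}
$$
and $E',F',K'$ follow the first line.

*Remark:* In the algebra $\widetilde U$ of Ref. 5, give the nodes $1$ and $3$ the names $(E,F,K)$ and $(E',F',K')$. Put $\xi=(E_0,E_2)^{\mathsf T}$, $\eta=(F_0,F_2)$ and
$$
A=\begin{pmatrix}K_0&t[E_0,F_2]\\0&K_2\end{pmatrix},\qquad B=\begin{pmatrix}K_0^{-1}&0\\-t[E_2,F_0]&K_2^{-1}\end{pmatrix}.
$$
Impose $K_0K_1K_2K_3=1$ and the last relation above. The result is the quotient of $U$ in which $A$ is upper triangular, $B$ is lower triangular, and their diagonals are inverse to each other. The generator $s$ of Ref. 5 is the parity operator, and the comultiplications agree.

A *module* will mean a finite dimensional graded $U$-module on which $K,K'$ are diagonalizable with eigenvalues in $q^{\mathbb Z}$. Irreducible modules are taken up to change of parity. Let $\bar U$ be the quotient of $U$ by the common annihilator of all modules.

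A vector has weight $(m,m')$ if $K,K'$ act on it by $q^m,q^{m'}$. The weights of $E,\xi,E'$ are
$$
\alpha=(2,0),\qquad\gamma=(-1,1),\qquad-\alpha-2\gamma .
$$
The *height* of $i\alpha+j\gamma$ is $i+j$.

We use four symmetries.

(a) For $g_1,g_2\in SL_2$, the automorphism $(\xi,\eta,A,B)\mapsto(g_1\xi,\eta g_2,g_1Ag_2,g_1Bg_2)$.

(b) For $u\in\mathbb C^\times$, the automorphism $(E',F')\mapsto(uE',u^{-1}F')$.

(c) The automorphism $\pi$ given by $E\leftrightarrow E'$, $F\leftrightarrow-F'$, $K\leftrightarrow K'^{-1}$, $A\leftrightarrow B$, $\xi\mapsto\xi$, $\eta\mapsto-\eta$.

(d) An identity valid in $\bar U$ for all $q$ has a valid *mirror image*. To obtain it, reverse all products, invert $q,K,K'$, and exchange $E\leftrightarrow F$, $E'\leftrightarrow F'$, $\xi^a\leftrightarrow\eta^a$, $A^{ab}\leftrightarrow B^{ba}$.

Put
$$
X^a=\xi^aE'-q^{-1}E'\xi^a,\quad Y^a=F'\eta^a-q\eta^aF',\quad
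\mathcal E=\xi^1X^2+q^{-1}X^2\xi^1,\quad\mathcal F=Y^2\eta^1+q\eta^1Y^2 .
$$
With $\omega=\xi^1\xi^2$ and $\langle x\rangle=\xi^1x\xi^2-\xi^2x\xi^1$, we have
$$
\mathcal E=\omega E'-q^{-1}\langle E'\rangle+q^{-2}E'\omega.\tag{5}
$$
So $\mathcal E$ is antisymmetric in the indices $1,2$ and is fixed by (a). The same holds for its mirror image $\mathcal F$.

*Lemma 1: We have $\mathcal E\xi^a=q\xi^a\mathcal E$ and $t[\mathcal E,\mathcal F]=K^{-1}-K$. Moreover*
$$
Z^b:=[\mathcal E,\eta^b]=X^1A^{2b}-X^2A^{1b},\qquad \bar Z^a:=[\xi^a,\mathcal F]=B^{a2}Y^1-B^{a1}Y^2,\tag{6}
$$
$$
E'\det A=[\eta^1,Z^2],\qquad F'\det B=[\xi^1,\bar Z^2].\tag{7}
$$

*Proof:* The first identity follows from $(\xi^a)^2=0$ and antisymmetry. The defining relations give, in turn,
$$
\begin{gathered}
{}[X^a,\eta^b]=E'A^{ab},\quad[\xi^a,Y^b]=B^{ab}F',\quad[X^a,F']=-K'^{-1}\xi^a,\quad[E',Y^a]=-\eta^aK',\\
t[X^a,Y^b]=(K'^{-1}B-K'A)^{ab},\qquad[X^a,\mathcal F]=(\eta^1A^{a2}-\eta^2A^{a1})K'.
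\end{gathered}
$$
The first two formulas give (6) and (7). With $\mu=B^{11}A^{22}-B^{12}A^{21}$, the last two give
$$
t(\bar Z^1X^2+q^{-1}X^2\bar Z^1)=K'\mu-K'^{-1}\det B,\qquad
t(\xi^1[X^2,\mathcal F]+q^{-1}[X^2,\mathcal F]\xi^1)=K'(\det A-\mu).
$$
The left sides add up to $t[\mathcal E,\mathcal F]$, and the right sides to $K^{-1}-K$. $\square$

For a module $V$, the triple $(E,F,K)$ acts on $\operatorname{End}V$ by
$$
E\cdot x=Ex-KxK^{-1}E,\qquad F\cdot x=[F,x]K .
$$
The triple $(\mathcal E,\mathcal F,K^{-1})$ acts in the same way. Since $\operatorname{End}V$ is finite dimensional,
$$
F\cdot x=0,\ \ KxK^{-1}=q^{-m}x\ \ (m\ge0)\quad\Longrightarrow\quad E^{m+1}\cdot x=0,\ \ FE\cdot x=[m]x.\tag{8}
$$
Taking $x=E'$ gives $[E,E']=0$ in $\bar U$. We also have $[\mathcal E,F]=[E,\mathcal F]=0$. So (8) for both triples, and its mirror image, give the $q$-Serre relations between the two triples. They therefore define a homomorphism $U_q\mathrm{sl}(2)^{(1)}\to\bar U$.

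By the Drinfeld realization,$^{1,20}$ its image contains elements $e_n,f_n$ $(n\in\mathbb Z)$ and commuting elements $h_r$ $(r\neq0)$ of weight zero such that
$$
\begin{gathered}
e_0=E,\quad f_0=F,\quad f_1=K\mathcal E,\quad e_{-1}=\mathcal FK^{-1},\quad h_1=q^{-2}E\mathcal E-\mathcal EE,\\
[h_r,e_n]=\tfrac{[2r]}r e_{n+r},\quad[h_r,f_n]=-\tfrac{[2r]}rf_{n+r},\quad t[e_m,f_n]=\psi^+_{m+n}-\psi^-_{m+n},\\
\psi^\pm(z)=\textstyle\sum_n\psi^\pm_nz^n=K^{\pm1}\exp\big(\pm t\sum_{r>0}h_{\pm r}z^{\pm r}\big).
\end{gathered}
$$
The mirror image exchanges $e_n\leftrightarrow f_{-n}$ and $h_r\leftrightarrow h_{-r}$.

We also use the following theorem.$^{2}$ In a module, let a common eigenvector of $\psi^\pm(z)$ be killed by all $e_n$. Then both eigenvalues are expansions of
$$
q^{\deg P}P(q^{-1}z)/P(qz)\tag{9}
$$
for a unique polynomial $P$ with $P(0)=1$. For an eigenvector killed by all $f_n$, the eigenvalue is the reciprocal of such a function.

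Below, $\sigma$ denotes the shift $x_n\mapsto x_{n+1}$ of a sequence, and $\theta(x)=(q^{-1}-x)/(1-q^{-1}x)$.

**Theorem 1:** *There are elements $\xi^a_m,\eta^a_m\in\bar U$ $(m\in\mathbb Z)$ with $\xi_0=\xi$ and $\eta_0=\eta$, and matrix series $\Phi^+(z)=A+\sum_{n>0}\Phi^+_nz^n$ and $\Phi^-(z)=B+\sum_{n<0}\Phi^-_nz^n$, such that*
$$
[h_r,\xi_m]=-\tfrac{[r]}r\xi_{m+r},\quad[h_r,\eta_m]=\tfrac{[r]}r\eta_{m+r},\quad[f_k,\xi_m]=[e_k,\eta_m]=0,\tag{10}
$$
$$
e_{k+1}\xi_m-q^{-1}\xi_me_{k+1}=q^{-1}e_k\xi_{m+1}-\xi_{m+1}e_k,\tag{11}
$$
$$
\eta_{m+1}f_k-qf_k\eta_{m+1}=q\eta_mf_{k+1}-f_{k+1}\eta_m,\tag{12}
$$
$$
[\xi^a_m,\xi^b_n]=[\eta^a_m,\eta^b_n]=0,\qquad t[\xi^a_m,\eta^b_n]=(\Phi^+_{m+n}-\Phi^-_{m+n})^{ab},\tag{13}
$$
$$
\psi^\pm(z)\,\xi_m=(\theta(z\sigma)\xi)_m\,\psi^\pm(z),\qquad\Phi^\pm(z)\,e_k=(\theta(z\sigma)e)_k\,\Phi^\pm(z).\tag{14}
$$
*Equation (14) also holds for $\eta$ and $f$, with $1/\theta$ in place of $\theta$. The coefficients of $\Phi^\pm$ commute with one another and with $K,h_r,\xi_m,\eta_m$.*

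*Proof:* We work in $\operatorname{End}V$ for a module $V$.

*Step 1.* Let $\mathcal S$ be the space of all $x$ with
$$
KxK^{-1}=q^{-1}x,\qquad F\cdot x=\mathcal E\cdot x=\mathcal FE\cdot x=0 .
$$
It contains $\xi^a$. Indeed $\mathcal E\cdot\xi^a=0$ by Lemma 1, and $u^a:=E\cdot\xi^a$ satisfies $[u^a,\mathcal F]=E\bar Z^a-q^{-1}\bar Z^aE=0$ by (6).

Let $x\in\mathcal S$, $y=E\cdot x$ and $x^+=\mathcal E\cdot y$. By (8),
$$
F\cdot y=x,\qquad E\cdot y=0,\qquad\mathcal F\cdot x^+=y,\qquad\mathcal E\cdot x^+=0 .
$$
Hence $F\cdot x^+=\mathcal E\cdot x=0$ and $\mathcal FE\cdot x^+=E\cdot y=0$. So $x\mapsto x^+$ maps $\mathcal S$ injectively, and therefore bijectively, to itself. Expanding and using $\mathcal Ex=qx\mathcal E$, we find $x^+=-[h_1,x]$.

Define $\xi_m$ by $\xi_{m+1}=\xi_m^+$. Each of the sequences $e,f,\xi$ is an orbit of an invertible operator on a finite dimensional space. So a linear relation with constant coefficients which holds for all large values of an index holds for all its values.

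*Step 2.* We have $[f_0,\xi_m]=0$, and $\mathcal F\cdot\xi_{m+1}=E\cdot\xi_m$ is (11) for $k=-1$. Applying $\operatorname{ad}h_1$ repeatedly gives both relations for all $k$.

Take the bracket of (11) with $f_0$. This shows that (11) holds with $\psi^+_k-\psi^-_k$ in place of $e_k$. Since $K\xi=q^{-1}\xi K$, it holds for $\psi^+$ when $k<0$ and for $\psi^-$ when $k\ge0$. So it holds for both series and all $k$.

This is the first formula of (14), and its logarithm is the first formula of (10). In particular $\xi_m$ comes from an element of $\bar U$ independent of $V$. Let $\eta_m$ be the mirror image of $\xi_{-m}$. We obtain (10) and (12).

*Step 3.* Map $\mathbb C[x,y]$ linearly to $\operatorname{End}V$ by $x^my^n\mapsto[\xi^a_m,\eta^b_n]$. Up to a nonzero factor, $\operatorname{ad}h_r$ corresponds to multiplication by $x^r-y^r$. The entries of $A$ and $B$ commute with $h_r$. So the kernel contains every $(x-y)^j(x^r-y^r)$, and these polynomials span the ideal $(x-y)$.

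Thus $[\xi_m^a,\eta_n^b]$ depends only on $m+n$. We define $\Phi^\pm$ by (13). They commute with $h_r$. The bracket of (11) with $\eta_0$ gives the second formula of (14), as in Step 2.

*Step 4.* By Lemma 1, $[\xi^a_1,\xi^b_0]=[\mathcal E,G]$, where $G=u^a\xi^b+q^{-1}\xi^bu^a$. Put $H=[\xi^a,\bar Z^b]$, which by (6) is $0$ or $\pm(\det B)F'$. Then
$$
[G,\mathcal F]=u^a\bar Z^b+q^{-1}\bar Z^bu^a=EH-q^{-2}HE=0 .
$$
Since $G$ also commutes with $K$, (8) gives $[\mathcal E,G]=0$.

So the kernel of $x^my^n\mapsto[\xi^a_m,\xi^b_n]$ contains $1$ and $x$. It is stable under multiplication by $x^r+y^r$, and hence is all of $\mathbb C[x,y]$. This proves (13).

Finally, take the bracket of $[\xi^a_m,\xi^c_n]=0$ with $\eta^b_{-n}$. Since $A-B$ commutes with $\xi_m$, we find that $(\Phi^+_{m-n}-\Phi^-_{m-n})^{ab}$ commutes with $\xi^c_n$. The remaining assertions follow from mirror images and (13). $\square$

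## III. HIGHEST WEIGHTS

Let $\bar U^+$ be generated by the $e_n,\xi_n$, and $\bar U^-$ by the $f_n,\eta_n$. Let $\bar U^0$ be the commutative algebra generated by the coefficients of $\psi^\pm$ and $\Phi^\pm$. By (7) and Theorem 1,
$$
\bar U=\bar U^-\bar U^0\bar U^+ .
$$

Call $v$ a *top vector* of $V$ if it spans a weight space $V_\lambda$ and all weights of $V$ lie in $\lambda-\mathbb Z_{\ge0}\alpha-\mathbb Z_{\ge0}\gamma$. We take $v$ even. Every irreducible module has a top vector: choose an eigenvector of $\bar U^0$ of maximal height.

The sequence $[\xi_n,\eta_0]$ satisfies a linear recurrence. So the eigenvalues of $\Phi^\pm$ on $v$ are the expansions at $0$ and $\infty$ of one rational matrix $\Phi(z)$. The eigenvalue $\psi(z)$ has the form (9). We call $(\Phi,P)$ the *highest weight*.

For $x\in U$, let $\chi(x)$ be the coefficient of $v$ in $xv$. By the triangular decomposition, $\chi(x)$ is a polynomial in the Taylor coefficients of $\Phi$ and $\psi$ at $0$ and $\infty$, and this polynomial does not depend on $V$. In particular an irreducible module is determined by its highest weight.

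The symmetry (a) changes $(\Phi,P)$ into $(g_1\Phi g_2,P)$, and (b) replaces $z$ by $uz$. By (14), $\Phi(z)$ up to a scalar function is the same on all weight spaces of an irreducible module. It plays the role of the central character.

Put
$$
e(z)=\sum_{n\ge0}e_nz^n,\quad\xi(z)=\sum_{n\ge0}\xi_nz^n,\quad f(z)=\sum_{n\ge1}f_nz^n,\quad\eta(z)=\sum_{n\ge1}\eta_nz^n .
$$
On a module these are rational functions, regular at $0$ and $\infty$. The first two vanish at $\infty$ and the last two at $0$. Let $O(k)$ denote terms $x\otimes y$ in which $y$ has height at least $k$.

*Lemma 2: We have*
$$
\Delta\xi(z)=\xi(z)\otimes1+\Phi^+(z)\otimes\xi(z)+O(2),\qquad\Delta\eta(z)=1\otimes\eta(z)+\eta(z)\otimes\Phi^+(z)+O(1).\tag{15}
$$
*The same formulas hold with $(e,f,\psi^+)$ in place of $(\xi,\eta,\Phi^+)$. If $v,w$ are top vectors of highest weights $(\Phi,P)$ and $(\Psi,Q)$, then $v\otimes w$ is a top vector of highest weight $(\Phi\Psi,PQ)$.*

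*Proof:* We compute successively
$$
\begin{aligned}
\Delta X&=X\otimes1+K'A\otimes X+tE'A\otimes\xi,\\
\Delta\mathcal E&=\mathcal E\otimes1+K^{-1}\otimes\mathcal E+t\textstyle\sum_cZ^c\otimes\xi^c+O(2),\\
\Delta h_1&=h_1\otimes1+1\otimes h_1-t[2]f_1\otimes e_0+t\textstyle\sum_c\eta^c_1\otimes\xi^c_0+O(2).
\end{aligned}
$$
The last line uses $\eta_1^c=[h_1,\eta^c]=q^{-2}EZ^c-Z^cE$.

Let $D_n$ be the part of $\Delta\xi_n$ whose right factor has height one. From $\xi_{n+1}=-[h_1,\xi_n]$ we get
$$
D_{n+1}=(1\otimes\sigma)D_n+\Phi^+_{n+1}\otimes\xi_0,\qquad D_0=A\otimes\xi_0 .
$$
This is the first formula of (15). The other three follow from the same recursion.

Now $\Phi^+(z)=B+t[\xi(z),\eta_0]$. By (15), its value on $v\otimes w$ is
$$
\Phi(\infty)\Psi(\infty)+(\Phi-\Phi(\infty))\Psi(\infty)+\Phi\,(\Psi-\Psi(\infty))=\Phi\Psi .
$$
The computation for $\psi$ is identical. $\square$

The next lemma is a matrix form of an odd reflection. For the scalar form see Ref. 21.

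*Lemma 3: The highest weight of an irreducible module has the form $(L/T,P)$ for a datum $(L,P)$.*

*Proof:* Put $A_0=\Phi(0)$ and $B_0=\Phi(\infty)$.

*Step 1.* The space $\mathcal X=V_{\lambda-\gamma}$ is spanned by the $\eta^a_mv$. The shift $\sigma$ acts on it invertibly, as $h_1$ minus a scalar. Put $d=\dim\mathcal X$ and $D(z)=\det(1-z\sigma|_{\mathcal X})$.

The $\eta^b_0$ and $\xi^a_0$ define maps $\beta:\mathbb C^2\to\mathcal X$ and $c:\mathcal X\to\mathbb C^2$, and
$$
\Phi(z)=A_0+tc\,z\sigma(1-z\sigma)^{-1}\beta .
$$
Hence $D\Phi$ is a polynomial matrix. Also
$$
D\det\Phi=\det A_0\cdot\det(1-z\sigma+tz\sigma\beta A_0^{-1}c)
$$
is a polynomial.

By (13), $\bigoplus_kV_{\lambda-k\gamma}$ is a quotient of the exterior algebra of $\mathcal X$, and the $\xi_m^a$ act on it by contractions. By irreducibility these contractions span $\mathcal X^*$, so the quotient is the whole exterior algebra.

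Let $\bar v$ span $V_{\lambda-d\gamma}$. It is killed by all $\eta_m$ and $e_m$. By (14), $\psi(z)$ acts on it by
$$
\bar\psi(z)=q^{\deg P+d}\,(PD)(q^{-1}z)/(PD)(qz).
$$
Let $e'_n,f'_n,h'_r,\psi'$ be the images of $e_n,f_n,h_r,\psi$ under $\pi$. Thus $e'_0=E'$, $f'_0=-F'$ and $\psi'(0)=K'^{-1}$. The $f'_n$ have weight $\alpha+2\gamma$, so they kill $\bar v$. We shall prove that on $\bar v$
$$
\psi'(-z)=\det\Phi(q^{-1}z)\,\bar\psi(z).\tag{16}
$$

*Step 2.* Put $S^a=EX^a-qX^aE$. Since $[E,E']=0$,
$$
S^a=E\xi^aE'+E'\xi^aE-q^{-1}EE'\xi^a-q\xi^aEE' .
$$
By (6), the row $\zeta=\eta_1A^{-1}$ equals $q^{-2}(-S^2,S^1)$. By (5) and its image under $\pi$,
$$
\begin{aligned}
h_1+h'_1&=q^{-1}(\langle E\rangle E'+\langle E'\rangle E)-q^{-3}(E\langle E'\rangle+E'\langle E\rangle)-2\omega EE'+2q^{-4}EE'\omega\\
&=-\textstyle\sum_a(q\,\xi^a\zeta^a+q^{-1}\zeta^a\xi^a).
\end{aligned}
$$
On vectors killed by all $\eta_m$ we therefore have
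$$
h'_1=-(h_1+q^{-1}p),\qquad p=t^{-1}\operatorname{tr}(\Phi^+_1A^{-1}).
$$
The element $p$ commutes with $\eta_m$, and (14) gives $[p,f_k]=2f_{k+1}$.

*Step 3.* Put $y_k=\eta^1_0\eta^2_0f_k\bar v$. By (12), $\eta_{m+1}f_k\bar v=q\eta_mf_{k+1}\bar v$. Together with (13), this shows that all $\eta_m$ kill $y_k$. Let $\epsilon$ be the eigenvalue of $h'_1$ on $\bar v$. Then
$$
(h'_1-\epsilon)y_k=-(2q-[2]+2q^{-1})y_{k+1}=-[2]y_{k+1}.
$$
By (7), $E'\bar v=-(\det A_0)^{-1}k^{-1}y_1$, where $k$ is the value of $K$ on the weight of $f_1\bar v$. Since $[h'_1,e'_n]=[2]e'_{n+1}$, we obtain
$$
e'_n\bar v=(-1)^{n+1}(\det A_0)^{-1}k^{-1}y_{n+1}\qquad(n\ge0).
$$
Now expand $F'y_{n+1}$ by (7). The terms with $\xi$ on the far left pass through $V_{\lambda-(d+1)\gamma}=0$. Hence
$$
F'y_{n+1}=(\det B_0)^{-1}k\,e_{-1}\xi^1\xi^2y_{n+1}.
$$
As $\det A_0\det B_0=1$, for $n\ge1$ we get
$$
\psi'^+_n\bar v=tF'e'_n\bar v=(-1)^{n+1}t\,e_{-1}\xi^1\xi^2\eta^1\eta^2f_{n+1}\bar v.\tag{17}
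$$

*Step 4.* With $C=(A-B)/t$ we have
$$
\xi^1\xi^2\eta^1\eta^2=-\det C+C^{22}\eta^1\xi^1+C^{11}\eta^2\xi^2-C^{21}\eta^2\xi^1-C^{12}\eta^1\xi^2+\eta^1\eta^2\xi^1\xi^2 .
$$
On the weight of $f_{n+1}\bar v$, the matrix $C$ takes the value $\hat C=(qA_0-q^{-1}B_0)/t$.

In (17), move $e_{-1}$ past the $\eta$'s and $f_{n+1}$ past the $\xi$'s. Then $te_{-1}f_{n+1}$ becomes $\psi^+_n$. Form the generating series and move $\psi^+(z)$ to the right by (14). Since $\eta\bar v=0$, each $\eta^b$ is then contracted with some $(\theta(z\sigma)\xi^a)_0$.

Because $\theta(x)=q-t/(1-q^{-1}x)$, the matrix of contractions is
$$
N(z)=q(A_0-B_0)/t-(\Phi(q^{-1}z)-B_0)=\hat C-\Phi(q^{-1}z).
$$
The six terms add up to
$$
-\det(\hat C-N(z))\,\bar\psi(z)=-\det\Phi(q^{-1}z)\,\bar\psi(z).
$$
This proves (16) in positive degrees. In degree zero, (16) is the relation $K'^{-1}=K\det A$.

*Step 5.* By the theorem quoted at (9), there is a polynomial $P'$ with $P'(0)=1$ such that
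$$
\psi'(-z)=q^{-\deg P'}P'(qz)/P'(q^{-1}z)\quad\text{on }\bar v .
$$
Put $T=PP'D$ and $n=\deg T$. Then (16) reads
$$
\det\Phi(z)=q^{-n}T(q^2z)/T(z).\tag{18}
$$
The matrix $L=T\Phi$ is polynomial, of degree at most $n$, and divisible by $P$. Finally $T(q^2z)=q^nPP'\cdot D\det\Phi$ is divisible by $P$. $\square$

## IV. CLASSIFICATION OF THE IRREDUCIBLE REPRESENTATIONS

**Theorem 2:** *For every datum $(L,P)$ there is a unique irreducible module $V(L,P)$ of highest weight $(L/T,P)$, and $\dim V(L,P)\le4^{\deg T}$. Every irreducible module is isomorphic to exactly one $V(L,P)$.*

*Proof:* By (18), $\Phi$ determines $T$ and hence $L$. In view of Lemma 3, only existence and the bound remain. If $T=1$, take the one dimensional module with $A=B=L$. Assume now that $n=\deg T>0$.

*Step 1: elementary modules.* We use the usual oscillator representations.$^{22}$ Fix $k\ge1$. Take the space with basis $|m_1,m_2,m_3,m_4\rangle$, where $m_1,m_2\ge0$, $m_3,m_4\in\{0,1\}$ and $\sum m_i=k$. Its dimension is $4k$.

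Let $b_1,b_2$ be $q$-bosons, with $b^*|m\rangle=|m+1\rangle$ and $b|m\rangle=[m]|m-1\rangle$. Let $c_3,c_4$ be fermions. Put
$$
\begin{gathered}
E=b_1^*b_2,\quad F=b_2^*b_1,\quad E'=c_3^*c_4,\quad F'=-c_4^*c_3,\quad K=q^{m_1-m_2},\quad K'=q^{m_4-m_3},\\
\xi=(c_4^*b_1,\ b_2^*c_3)^{\mathsf T},\quad\eta=(-b_1^*c_4,\ c_3^*b_2),\quad A=B^{-1}=\operatorname{diag}(q^{-m_1-m_4},q^{m_2+m_3}).
\end{gathered}
$$
This is a module with top vector $|k-1,0,0,1\rangle$, and $V_{\lambda-\gamma}$ is one dimensional. So $\Phi=(A_0-szB_0)/(1-sz)$ for some $s\ne0$. By (b) we can give $s$ any nonzero value.

Apply Lemma 3 to the top composition factor. It gives $T=\prod_{j=0}^{k-1}(1-q^{2j}sz)$. The polynomial $P$ has degree $k-1$ and divides both $T(z)$ and $T(q^2z)$, which determines it. Using (a), we obtain modules of dimension $4k$ for all highest weights
$$
\Phi=g_1\operatorname{diag}\Big(q^{-k}\frac{1-q^{2k}sz}{1-sz},\,1\Big)g_2,\qquad P=\prod_{j=1}^{k-1}(1-q^{2j}sz).\tag{19}
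$$

*Step 2: strings.* Let $(L,P)$ be a datum and $\Phi=L/T$. Put $a(z)=T(z)/P(z)$ and $b(z)=T(q^2z)/P(z)$. These are polynomials, and
$$
b(z)P(z)=a(q^2z)P(q^2z).
$$
Match the linear factors on the two sides. Write $a=\prod_{i=1}^\ell(1-s_iz)$. The factor $1-q^2s_iz$ is matched with a factor of $b$ or of $P$. In the second case continue with $1-q^4s_iz$, and so on.

These chains exhaust $P$. Indeed, any remaining roots would be permuted by multiplication by $q^2$, which is impossible. So there are integers $k_i\ge1$, with sum $n$, such that
$$
b=\prod_i(1-q^{2k_i}s_iz),\qquad P=\prod_i\prod_{j=1}^{k_i-1}(1-q^{2j}s_iz).\tag{20}
$$

*Step 3: approximation.* We show that $\Phi$ is a limit of products of $\ell$ matrices (19), with these $k_i$ and with parameters tending to the $s_i$.

By a lattice we mean a free $\mathbb C[z]$-submodule of rank two of $\mathbb C(z)^2$. The index of an inclusion of lattices is the characteristic polynomial of $z$ on the quotient, up to a constant.

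Let $\Lambda_0=\mathbb C[z]^2$. By the Smith normal form, the index of $\Lambda_0$ in $\Lambda_0+\Phi\Lambda_0$ is the least common denominator of $\det\Phi$ and the entries of $\Phi$. This divides $a$. So there is a lattice containing $\Lambda_0$ with index $a$ and $\Phi\Lambda_0$ with index $b$.

Refine both inclusions into steps of colength one, in any desired order of the roots. A step up followed by a step down can be replaced by a step down followed by a step up, with the two indices exchanged in order. To do so, use the intersection of the two end lattices, or a suitable sublattice if they coincide. We thus get a chain
$$
\Lambda_0\subset\Lambda'_1\supset\Lambda_1\subset\Lambda'_2\supset\cdots\supset\Lambda_\ell=\Phi\Lambda_0 .
$$
Here $\Lambda_{i-1}\subset\Lambda'_i$ has index $1-s_iz$, and $\Lambda_i\subset\Lambda'_i$ has index $1-q^{2k_i}s_iz$.

Now let the $s_i$ vary in $\mathbb C^\times$ and leave $\Lambda_\ell$ free. The chains of this type form an iterated $\mathbb P^1$-bundle $\mathcal Z$ over $(\mathbb C^\times)^\ell$, so $\mathcal Z$ is irreducible.

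Glue $\Lambda_i$ to the standard lattice at infinity. This gives a vector bundle of degree zero on $\mathbb P^1$. It is trivial exactly when $\Lambda_i=\Phi_i\Lambda_0$ for a rational matrix $\Phi_i$ that is regular and invertible at $\infty$. Triviality is an open condition. Where it holds, $\Phi_i$ is determined by $\Phi_i(0)$ and depends regularly on the chain, because its columns are a basis of global sections.

All the bundles are trivial for the chains that modify only the first coordinate. So they are all trivial on a dense open subset of $\mathcal Z$. Our chain, for which the last bundle is trivial, is a limit of points of this subset.

At such a point choose $\Phi_0=1$, $\Phi_\ell(0)=\Phi(0)$ and $\det\Phi_i(0)=q^{-k_1-\dots-k_i}$. The matrix $\Phi_{i-1}^{-1}\Phi_i$ has a single simple pole, with residue of rank one. It therefore equals a constant matrix times
$$
1+\frac{z\Pi}{1-s_iz},\qquad\operatorname{rank}\Pi=1 .
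$$
Its determinant gives $\operatorname{tr}\Pi=s_i(1-q^{2k_i})\ne0$. So $\Pi$ is diagonalizable, and the matrix has the form (19).

*Step 4: the limit.* By Lemma 2 and (20), we now have a sequence of modules with top vectors. Their dimension is $\prod4k_i\le4^n$, and their highest weights converge to $(\Phi,P)$. Their functionals $\chi$ therefore converge pointwise on $U$, to some $\chi_\infty$.

The bilinear form $\chi_\infty(xy)$ has rank at most $4^n$. So
$$
U/\{y\in U:\ \chi_\infty(Uy)=0\}
$$
is a nonzero module of dimension at most $4^n$. The class of $1$ generates it, is killed by all $e_m$ and $\xi_m$, and has the limiting eigenvalues of $\bar U^0$. An irreducible quotient of this module is $V(L,P)$. $\square$

*Remark:* The irreducible modules of the quotient of Yamane's algebra described in Section II are the $V(L,P)$ for which $\Phi(0)$ is upper triangular, $\Phi(\infty)$ is lower triangular, and their diagonals are mutually inverse.

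## V. $R$-MATRICES FOR ALL IRREDUCIBLE REPRESENTATIONS

For $V=V(L,P)$, let $\mathcal O(V)$ be the set of roots of $T$ multiplied by all integer powers of $q$. We call $V$ and $W$ *separated* if $\mathcal O(V)\cap\mathcal O(W)=\emptyset$. This can always be arranged by a generic shift (b) of one module.

Let $V_k$ be the part of $V$ lying $k$ steps of height below the top. The space $V_{k+1}$ is spanned by the images of $V_k$ under the coefficients of $f(z)$ and $\eta(z)$. The coefficients of $e(z)$ and $\xi(z)$ have no common kernel on $V_{k+1}$.

Separation of poles is a standard method for ordinary quantum loop algebras; see for instance Ref. 23.

*Lemma 4: On $V=V(L,P)$, all poles of $e(z),\xi(z),f(z),\eta(z)$ lie in $\mathcal O(V)$.*

*Proof:* Call a rational function good if its poles lie in $\mathcal O(V)$. Shifting the coefficients of a good series leaves it good. The functions $\psi$ and $\Phi$ are good on $V_0$.

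Suppose that $\psi,\Phi$ are good on $V_j$ for $j\le k$, and that $f,\eta$ are good on $V_j$ for $j<k$. Let $x\in V_k$. The commutation relations show that $e_m$ and $\xi_m$ send $f(z)x$ and $\eta(z)x$ to good functions. These operators have no common kernel on $V_{k+1}$, so $f(z)x$ and $\eta(z)x$ are good.

Moving $\psi(z)$ or $\Phi(z)$ past $f_m$ or $\eta_m$ produces at most a rational function of $z\sigma$ with a pole at a power of $q$. So $\psi,\Phi$ are good on $V_{k+1}$. This completes the induction.

Finally, $e(z)$ and $\xi(z)$ are good by induction on $k$, by commuting them past $f_m$ and $\eta_m$. $\square$

*Lemma 5: If $V=V(L,P)$ and $W=V(M,Q)$ are separated, then $V\otimes W\cong V(LM,PQ)$.*

*Proof:* By Lemma 2 it suffices to prove irreducibility. Let $v,w$ be the top vectors and $\Phi,\Psi$ the highest weight matrices. The matrices $\Phi^{\pm1}$ and the functions $\psi^{\pm1}$ of $V$ are regular outside $\mathcal O(V)$, and similarly for $W$.

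Let $u\neq0$ be a weight vector killed by $\Delta e(z)$ and $\Delta\xi(z)$. Write $u=\sum u_j$ with $u_j\in V_j\otimes W$. By (15), the first nonzero $u_j$ is killed by $e(z)\otimes1$ and $\xi(z)\otimes1$. So it is $u_0=v\otimes y$ for some $y$.

The component of $\Delta\xi(z)u$ in $V_0\otimes W$ is
$$
(\xi(z)\otimes1)u_1+v\otimes\Phi(z)\xi(z)y=0 .
$$
By Lemma 4, the poles of $\xi(z)y$ lie in $\mathcal O(V)\cap\mathcal O(W)=\emptyset$. As it vanishes at $\infty$, it is zero. Likewise $e(z)y=0$. So $u$ is a multiple of $v\otimes w$, and every nonzero submodule contains $v\otimes w$.

Dually, let $\varphi\neq0$ be a functional of a fixed weight vanishing on the images of $\Delta f(z)$ and $\Delta\eta(z)$. Let $\varphi_j$ be its restriction to $V\otimes W_j$. By (15), the first nonzero one is $\varphi_0$. For $x\in V$,
$$
\varphi_0(\eta(z)x\otimes w)\Psi(z)\pm\varphi_1(x\otimes\eta(z)w)=0 .
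$$
As before, the first term vanishes, and so does its analogue for $f$. Hence $\varphi$ is supported on the top weight. So $v\otimes w$ generates $V\otimes W$. $\square$

By a solution of (2) we mean polynomial matrices $\tilde L,\tilde M$ of the same degrees as $L,M$.

*Lemma 6: Let $V(L,P)$ and $V(M,Q)$ be separated. A solution of (2) is unique up to $(\tilde M,\tilde L)\mapsto(\tilde Mg,g^{-1}\tilde L)$ with $g\in SL_2$, and $(\tilde L,P)$, $(\tilde M,Q)$ are data. For any two data, a solution exists for the pair $L(uz),M(z)$ for all but finitely many $u$.*

*Proof:* For two solutions, $\tilde M_1^{-1}\tilde M_2=\tilde L_1\tilde L_2^{-1}$ has no pole on $\mathbb P^1$, so it is constant. The matrix $\tilde L=\tilde M^{-1}LM$ is divisible by $P$, because $\tilde M$ is invertible at the roots of $P$. The same argument applies to $\tilde M$ and $Q$.

For existence, put $m=\deg M$ and
$$
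\Lambda=\{x\in\mathbb C[z]^2:\ \operatorname{adj}(LM)\,x\equiv0 \bmod\det M\}.
$$
When $\det L$ and $\det M$ are coprime, $\Lambda$ has index $\det M$ in $\mathbb C[z]^2$ and contains the columns of $LM$.

Suppose that $\Lambda$ contains no nonzero vector of degree less than $m$. Then it contains the columns of a matrix $\tilde M=z^m+(\text{lower terms})$. These columns generate $\Lambda$, since both lattices have codimension $2m$. After rescaling, $\tilde M$ and $\tilde L=\tilde M^{-1}LM$ solve (2).

For $L(uz)$, the supposition says that a linear map depending polynomially on $u$ is injective. This is true at $u=0$, and hence for all but finitely many $u$. $\square$

Call $L$ *normalized* if $L(0)=\operatorname{diag}(q^{-n},1)$. This is always achieved by (a). For normalized $L$ and $M$, a solution of (2) can be normalized in exactly one way.

**Theorem 3:** *Let $V=V(L,P)$ and $W=V(M,Q)$ be separated.*

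*(i) For each solution of (2) there is a unique isomorphism (3) sending the top vector to the top vector. The modules $V(\tilde L,P)$ and $V(\tilde M,Q)$ have the same weight multiplicities as $V$ and $W$.*

*(ii) Conversely, suppose that $V\otimes W\cong V(\tilde M,\tilde Q)\otimes V(\tilde L,\tilde P)$, with $\det\tilde L=\det L$ and $\det\tilde M=\det M$. Then (2) holds, $\tilde P=P$ and $\tilde Q=Q$. In particular, $V\otimes W\cong W\otimes V$ if and only if $LM=ML$.*

*(iii) For three pairwise separated modules, the YBE (4) holds whenever its two sides are defined and end at the same triple of matrices. For normalized matrices and normalized refactorizations, the two sides always end at the same triple.*

*Proof:* By Lemma 6 and Theorem 2, the modules $\tilde V=V(\tilde L,P)$ and $\tilde W=V(\tilde M,Q)$ exist. By Lemma 5, both sides of (3) are isomorphic to $V(LM,PQ)$. This gives the unique $\check R$. Lemma 5 and Theorem 2 also give (ii), because a factorization of $PQ$ is determined by the sets $\mathcal O(V)$ and $\mathcal O(W)$.

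To compare the multiplicities, let $\mathrm{pr}:\tilde W\otimes\tilde V\to\tilde V$ be the projection along the top vector of $\tilde W$. Define a weight preserving map
$$
J:V\to\tilde V,\qquad Jx=\mathrm{pr}\,\check R(x\otimes w).
$$
If $Jx=0$, then (15) gives
$$
J\xi(z)x=\mathrm{pr}\,(\xi(z)\otimes1)\check R(x\otimes w).
$$
The two sides have disjoint sets of poles and vanish at $\infty$, so both are zero. The same holds for $e(z)$. Thus $\ker J$ is stable under $\bar U^+$. It does not contain $v$, so it is zero.

By (15) we also have
$$
\eta(z)Jx=J(\eta(z)x)\Psi(z)\pm\mathrm{pr}\,\check R(x\otimes\eta(z)w).
$$
Modulo the image of $J$, the left side has poles only in $\mathcal O(V)$ and the right side only in $\mathcal O(W)$. Both vanish at $0$, so both are zero. The same holds for $f(z)$. The image of $J$ is therefore stable under $\bar U^-$, and $J$ is bijective. The characters of $W$ and $\tilde W$ then agree as well.

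For (iii), Lemma 5 shows that the triple tensor product is irreducible. Both sides of (4) are homomorphisms from it to the same module, and both send the top vector to the top vector. So they are equal.

In the normalized case, the two final triples are normalized factorizations of $L_1L_2L_3$ with the same determinants. They coincide by the uniqueness in Lemma 6. $\square$

## APPENDIX: THE FOUR DIMENSIONAL CASE

Let $T=1-sz$ and $L=A_0-szB_0$. By (1) we can write
$$
A_0-B_0=t\kappa\rho,\qquad qA_0-q^{-1}B_0=t\hat\kappa\hat\rho,\qquad\det(\kappa,\hat\kappa)=q^3s,
$$
with columns $\kappa,\hat\kappa$ and rows $\rho,\hat\rho$.

The module $V(L,1)$ has a basis $v_0,v_1,v_2,v_3$ of weights $(0,1),(1,0),(-1,0),(0,-1)$, with $v_1,v_2$ odd. The pair $(A,B)$ acts by $(A_0,B_0)$ on $v_0,v_1$ and by $(qA_0,q^{-1}B_0)$ on $v_2,v_3$. The other nonzero actions are
$$
\begin{gathered}
Fv_1=v_2,\quad Ev_2=v_1,\quad E'v_0=v_3,\quad F'v_3=-v_0,\\
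\xi v_1=\kappa v_0,\quad\xi v_3=\hat\kappa v_2,\quad\eta v_0=\rho v_1,\quad\eta v_2=\hat\rho v_3 .
\end{gathered}
$$

Let $\mu,\hat\mu$ be the columns belonging to a second module $V(M,1)$, separated from the first. Form the $2\times2$ and $4\times2$ matrices
$$
\mathsf C=(\kappa,\ A_0\mu),\qquad\mathsf N=\big(\kappa\otimes A_0\mu+q^2A_0\mu\otimes\kappa,\ \ A_0\hat\mu\otimes A_0\mu-q\hat\kappa\otimes\kappa\big).
$$
Let $\tilde{\mathsf C},\tilde{\mathsf N}$ be the same matrices for the pair $(\tilde M,\tilde L)$. All four are injective, by Lemma 5. Since $\check R$ commutes with $\Delta\xi$, it acts as follows:

* by $1$ on $v_0\otimes v_0$;
* by $\Gamma=\tilde{\mathsf C}^{-1}\mathsf C$ on the pair $v_1\otimes v_0,\ v_0\otimes v_1$;
* by $\det\Gamma$ on $v_1\otimes v_1$;
* by the solution $\Sigma$ of $\tilde{\mathsf N}\Sigma=\mathsf N$ on the pair $v_1\otimes v_2-qv_2\otimes v_1,\ v_0\otimes v_3-qv_3\otimes v_0$.

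These vectors generate the tensor product under $E,F,E',F'$, so they determine the whole $16\times16$ matrix.

The representation $\rho_x\circ\chi_u$ of Ref. 5 has $(v_0,v_1,v_2,v_3)=(e_4,e_1,e_2,e_3)$, up to parity. For it $\kappa=(u^{-1},x)^{\mathsf T}$, $\hat\kappa=(0,1)^{\mathsf T}$ and
$$
L_{u,x}(q^3z)=\begin{pmatrix}q^{-1}-qz/u&0\\-txz&1-z/u\end{pmatrix}.
$$
For $u\ne v$, the identity $L_{u,x}L_{v,y}=L_{v,x}L_{u,y}$ holds exactly when $y=qx$. So the shift in Yamane's YBE is an instance of (2). The formulas above give his $R$-matrix divided by $q^2u-v$, up to the signs caused by the change of parity.

Finally, consider the quantum affine algebra of the deformed Hubbard chain, in the notation of Ref. 9, with $U_2U_4=K_1K_2K_3K_4=1$. Put
$$
\mathcal K=\operatorname{diag}(K_2,K_4),\qquad\mathcal U=\operatorname{diag}(U_2,U_4),\qquad
\mathsf m=\begin{pmatrix}1&t\tilde g/\tilde\alpha\\-t\tilde g\tilde\alpha&1\end{pmatrix},
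$$
and assume that $\mathsf m$ is invertible. The assignment
$$
\begin{gathered}
(E,F,K)=(E_3,F_3,K_3^{-1}),\qquad(E',F',K')=(E_1,-F_1,K_1^{-1}),\\
\xi=(E_2,E_4)^{\mathsf T},\quad\eta=(F_2,F_4)\,\mathcal U\mathsf m^{-1},\quad A=\mathcal U\mathcal K^{-1},\quad B=\mathsf m\,\mathcal K\mathcal U\mathsf m^{-1}
\end{gathered}
$$
respects the relations and the comultiplication of $U$. Its image generates that algebra together with the central elements.

The irreducible modules of that algebra on which $K_1,K_3$ have eigenvalues in $q^{\mathbb Z}$ are therefore among the $V(L,P)$. Its $R$-matrices for separated modules, including the fundamental one of Ref. 8, belong to the case $LM=ML$ of Theorem 3.

---

$^{1}$V. G. Drinfeld, *Soviet Math. Dokl.* **36**, 212 (1988).

$^{2}$V. Chari and A. Pressley, *Commun. Math. Phys.* **142**, 261 (1991).

$^{3}$M. Jimbo, *Commun. Math. Phys.* **102**, 537 (1986).

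$^{4}$K. Iohara and Y. Koga, *Comment. Math. Helv.* **76**, 110 (2001).

$^{5}$H. Yamane, *A central extension of $U_q\mathrm{sl}(2|2)^{(1)}$ and $R$-matrices with a new parameter*, arXiv:math/0304406.

$^{6}$N. Beisert, *J. Stat. Mech.*, P01017 (2007), arXiv:nlin/0610017.

$^{7}$B. S. Shastry, *Phys. Rev. Lett.* **56**, 2453 (1986).

$^{8}$N. Beisert and P. Koroteev, *J. Phys. A* **41**, 255204 (2008), arXiv:0802.0777.

$^{9}$N. Beisert, W. Galleas and T. Matsumoto, *J. Phys. A* **45**, 365206 (2012), arXiv:1102.5700.

$^{10}$M. de Leeuw, T. Matsumoto and V. Regelskis, *JHEP* **04**, 021 (2012).

$^{11}$G. Arutyunov, M. de Leeuw and A. Torrielli, arXiv:0912.0209.

$^{12}$T. Matsumoto and A. Molev, arXiv:1405.3420.

$^{13}$I. Heckenberger, F. Spill, A. Torrielli and H. Yamane, arXiv:0705.1071.

$^{14}$T. Matsumoto, arXiv:2208.11889.

$^{15}$R. B. Zhang, *Lett. Math. Phys.* **37**, 419 (1996); H. Zhang, *Math. Z.* **278**, 663 (2014).

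$^{16}$K. Dahiya and E. Mukhin, arXiv:2607.24379.

$^{17}$R. Kashaev and N. Reshetikhin, arXiv:math/0202212.

$^{18}$J. Beck and V. G. Kac, *J. Amer. Math. Soc.* **9**, 391 (1996).

$^{19}$A. Odesskii, arXiv:math/0205051.

$^{20}$J. Beck, *Commun. Math. Phys.* **165**, 555 (1994).

$^{21}$A. I. Molev, *Lett. Math. Phys.* **112**, 8 (2022); K. Lu, *Lett. Math. Phys.* **112**, 29 (2022).

$^{22}$R. Floreanini, V. P. Spiridonov and L. Vinet, *Commun. Math. Phys.* **137**, 149 (1991).

$^{23}$S. Gautam and V. Toledano Laredo, arXiv:1310.7318.
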